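\documentclass[a4paper,runningheads,envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}[1]{\mathcal{D}(#1)}
\newcommand{\pOne}{\mathcal{P}_1}
\newcommand{\pTwo}{\mathcal{P}_2}
\newcommand{\mealy}{\mathcal{M}}
\newcommand{\nxt}{\alpha_{\mathsf{nxt}}}
\newcommand{\upd}{\alpha_{\mathsf{up}}}
\newcommand{\cont}{\mathsf{cont}}
\newcommand{\stp}{\mathsf{stop}}
\newcommand{\high}{\mathsf{high}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\resp}{\mathsf{resp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\topic}[1]{\smallskip\noindent\textbf{#1}}

\title{Keeping Time Without a Clock:\\ The Big Match Needs Logarithmically Many Memory States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Big Match Needs Logarithmically Many Memory States}
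\institute{}

\begin{document}
\maketitle

\begin{abstract}
In stochastic games with long-run average payoffs, near-optimal strategies exist, but they cannot always be implemented by finite automata. It is therefore natural to ask how many memory states a strategy must use during the first $n$ rounds when it has no access to the round number.

With deterministic memory updates, the answer is linear in $n$. Randomised updates do much better: Hansen, Ibsen-Jensen and Kouck\'y reduced the count to $(\log n)^{O(1)}$ in absorbing games, and Hansen, Ibsen-Jensen and Neyman obtained uniformly $\eps$-optimal strategies with $O(\eps^{-1}\log n)$ states in all stochastic games. These works leave open whether the logarithm is needed.

We show that it is. In the Big Match, every uniformly $\eps$-optimal strategy needs $\Omega(\eps^{-1}\log n)$ states, even if its memory is private and all of its components are randomised. This is tight in both $n$ and $\eps$. Moreover, strategies with $o(\log n)$ states are worthless, for the uniform criterion and for the limit inferior of the averages. We complete the picture with strategies that use $O(\eps^{-1}\log n)$ states and are $\eps$-optimal for both criteria in every stochastic game.
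\end{abstract}

\section{Introduction}

\topic{Stochastic games.} In a stochastic game~\cite{Sha53}, two opponents repeatedly choose actions that determine a payoff and the law of the next state. We are interested in the long-run average of the payoffs. A strategy may be asked to do well in all sufficiently long finite games (the \emph{uniform} criterion), or to do well for the limit inferior of the averages (the \emph{liminf} criterion). Mertens and Neyman~\cite{MN81} proved that $\eps$-optimal strategies exist for both, extending work of Blackwell and Ferguson~\cite{BF68} and of Kohlberg~\cite{Koh74}.

These strategies maintain an unbounded counter. The \emph{Big Match}~\cite{Gil57}, a game with one non-absorbing state and two actions per player, shows that some unbounded resource is necessary: no finite automaton is near-optimal in it (see~\cite{HIK16}).

\topic{Memory without a clock.} The Big Match can be played with finite memory if the round number is supplied for free~\cite{HIN23,HIN21}. A self-contained controller has no such clock, and whatever it knows about time must be stored in its memory. Its cost is then measured by the number of memory states that it uses in the first $n$ rounds.

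The classical strategies use $O(n)$ states, and this cannot be improved if updates are deterministic~\cite{HIN25}. With randomised updates, Hansen, Ibsen-Jensen and Kouck\'y~\cite{HIK16} achieved $O(\log\log n)$ bits, that is, $(\log n)^{O(1)}$ states, in absorbing games. Hansen, Ibsen-Jensen and Neyman~\cite{HIN25} then achieved $O(\eps^{-1}\log n)$ states in every stochastic game, for the uniform criterion.

To our knowledge, the only lower bound available for randomised updates is that the number of states must tend to infinity. There was reason to doubt that more is true. For the limit \emph{superior} of the averages, any unbounded number of states suffices in the Big Match~\cite{HIK16}.

\topic{Randomisation in Mealy machines.} The difficulty is that a small machine with randomised updates can carry much information. Main and Randour~\cite{MR22} classify finite Mealy machines according to whether their initialisation, outputs and updates are randomised. They show that the distribution over hidden memory states can take infinitely many values along a play, so one cannot simply wait for a configuration to repeat.

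Recall the way in which they compare these classes: random choices can be \emph{drawn in advance}. Drawing each output one round early preserves the outcomes of a machine. Drawing everything at the start, as a mixed strategy does, does not. Our construction resembles this second, unfaithful, transformation. Against a memoryless opponent, we draw once and for all a successor for each memory state, and we discard the draws that contain a cycle. The result is a random forest. From it we build a quantity that is bounded in terms of the number of states, and that is consumed at each time scale at which the machine can react. A counter of this kind, the size of the support of the memory distribution, is what separates randomised from deterministic updates in~\cite{MR22}.

\begin{table}[t]
\centering
\begin{tabular}{l|l|l|l}
Criterion & Previous lower bound & Previous upper bound & This work\\ \hline
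uniform & unbounded & $O(\eps^{-1}\log n)$~\cite{HIN25} & $\Omega(\eps^{-1}\log n)$ (Thm.~\ref{thm:uniform})\\ \hline
liminf & unbounded & $(\log n)^{O(1)}$, absorbing games~\cite{HIK16} & $\Omega(\log n)$ (Thm.~\ref{thm:worthless})\\
 & & $O(n)$, all games~\cite{MN81} & $O(\eps^{-1}\log n)$ (Thm.~\ref{thm:upper})
\end{tabular}
\smallskip
\caption{Number of memory states used in the first $n$ rounds by $\eps$-optimal strategies without a clock. Lower bounds hold in the Big Match. Upper bounds hold in all games unless stated otherwise.}
\label{table:results}
\end{table}

\topic{Our contributions.} We determine the order of growth of the memory for both criteria; see Table~\ref{table:results}.

First, uniformly $\eps$-optimal strategies in the Big Match need $\Omega(\eps^{-1}\log n)$ states. The strategies of~\cite{HIN25} are therefore \emph{optimal up to a constant factor, in both parameters}. Their memory may be public, whereas our bound allows private memory, so hiding the memory saves at most a constant factor.

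Second, \emph{sublogarithmic memory is worthless}: it guarantees no more than the probability with which the memory bound is allowed to fail. Hence the $O(\log\log n)$ bits of~\cite{HIK16} are necessary for the liminf criterion. In both lower bounds, the opponent only tosses biased coins according to a schedule fixed before the play.

Third, we show that $O(\eps^{-1}\log n)$ states suffice for the liminf criterion in \emph{every} stochastic game.

\topic{Related work.} We distinguish three lines of research.

The first is the memory of strategies in stochastic games, where the closest works are~\cite{HIK16,HIN25}. Our upper bound adapts the Mertens--Neyman strategy, and it reuses the randomised geometric counter of~\cite{HIN25}. What we add to it is a slowly rising cap. Lower bounds against private memory in other settings appear, for instance, in~\cite{DM26}.

The second is statistics with finite memory. Hellman and Cover~\cite{HC70} showed that the ability of an automaton to tell two coins apart is at most exponential in its number of states. Leighton and Rivest~\cite{LR86} and Solan and Vieille~\cite{SV03} obtained bounds of this type from spanning trees. Each such bound concerns a single statistical task. Our problem involves about $\log n$ tasks, one per time scale, and we must show that their costs add up.

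The third is the theory of random spanning forests with killing~\cite{Wil96,AG18}. The forest measure below is theirs. We are not aware of earlier uses of our reweighting of it.

\topic{Outline.} Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:overview} gives an overview. Section~\ref{sec:chains} proves an inequality on finite Markov chains, from which Section~\ref{sec:lower} derives the lower bounds. Section~\ref{sec:upper} proves the upper bound, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\topic{Games.} We write $\dist{X}$ for the set of probability distributions on a countable set $X$. A \emph{stochastic game} is a tuple $(S,I,J,r,\delta)$ with a finite state set $S$, finite action sets $I$ and $J$, payoffs $r\colon S\times I\times J\to[0,1]$ and transitions $\delta\colon S\times I\times J\to\dist{S}$. In round $t\geq1$, in state $s_t$, players $\pOne$ and $\pTwo$ simultaneously choose $i_t$ and $j_t$. Then $\pOne$ receives $r_t=r(s_t,i_t,j_t)$, and $s_{t+1}$ is drawn from $\delta(s_t,i_t,j_t)$. We set $\bar r_n=(r_1+\dots+r_n)/n$. Player $\pOne$ maximises and $\pTwo$ minimises.

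\topic{Near-optimal strategies.} A strategy maps histories to distributions over actions. Fix an initial state $s_1$, and let $v(s_1)$ be its value~\cite{MN81}. A strategy of $\pOne$ is
\begin{itemize}
\item \emph{uniformly $\eps$-optimal} if there is $n_0$ such that $\E[\bar r_n]\geq v(s_1)-\eps$ for all $n\geq n_0$ and all strategies of $\pTwo$;
\item \emph{liminf $\eps$-optimal} if $\E[\liminf_n\bar r_n]\geq v(s_1)-\eps$ for all strategies of $\pTwo$.
\end{itemize}
A strategy of $\pTwo$ is \emph{oblivious} if it draws its actions independently, from distributions that depend only on the round.

\topic{The Big Match.} Here $I=\{\cont,\stp\}$ and $J=\{\high,\low\}$. If $\pOne$ plays $\cont$, the payoff is $1$ against $\high$ and $0$ against $\low$, and the game goes on. If $\pOne$ plays $\stp$, the payoff of this round and of all later rounds is $0$ against $\high$ and $1$ against $\low$. The value is $1/2$~\cite{BF68}.

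\topic{Mealy machines.} A \emph{machine} of $\pOne$ is a tuple $\mealy=(M,\mu_{\mathsf{init}},\nxt,\upd)$. It consists of a countable set $M$ of memory states, an initial distribution $\mu_{\mathsf{init}}\in\dist{M}$, a next-move function $\nxt\colon M\times S\to\dist{I}$ and an update function $\upd\colon M\times S\times I\times J\times S\to\dist{M}$. The first memory state $m_1$ is drawn from $\mu_{\mathsf{init}}$, the action $i_t$ from $\nxt(m_t,s_t)$, and $m_{t+1}$ from $\upd(m_t,s_t,i_t,j_t,s_{t+1})$. Neither function reads $t$.

All three components are randomised, as in the most general class of~\cite{MR22}. Unless stated otherwise, $\pTwo$ does not see the memory. In the Big Match, we write $\nxt(m)$ for the next move before the game has stopped, and $\upd(m,j)$ for the update after $(\cont,j)$.

\topic{Memory bounds.} A machine has \emph{memory bound $f$ with error $\eta$} if there are sets $M_1\subseteq M_2\subseteq\dots\subseteq M$ with $|M_n|\leq f(n)$ such that, against every strategy of $\pTwo$,
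\[\Pb(m_n\in M_n\text{ for all }n)\geq1-\eta.\]
This is the form of the guarantee in~\cite[Theorem~1(d)]{HIN25}.

\section{Memory requirements without a clock}\label{sec:overview}

Theorems~\ref{thm:uniform},~\ref{thm:worthless} and~\ref{thm:upper} combine into the following statement.

\begin{corollary}
Fix an error $\eta\in(0,1/2)$. In the Big Match, the least possible memory bound, as $n\to\infty$, is
\begin{enumerate}
\item $\Theta(\eps^{-1}\log n)$ for uniformly $\eps$-optimal machines, for all sufficiently small $\eps$, with constants independent of $\eps$;
\item $\Theta(\log n)$ for liminf $\eps$-optimal machines, for each fixed $\eps\in(0,1/2-\eta)$.
\end{enumerate}
No stochastic game requires more, up to a factor that depends on the game.
\end{corollary}

Let us explain the lower bounds informally. Suppose that $\pTwo$ plays $\high$ with probability $1/2+b$, where $b$ is a suitable multiple of $\eps$. Stopping is then a loss for $\pOne$. Suppose that at time $t$ the probability drops to $1/2-b$. Continuing is now a loss, so $\pOne$ must stop within $O(t)$ rounds with constant probability. This is required for every large $t$.

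The two coins induce Markov chains on the memory whose transition probabilities differ by a factor $1+O(\eps)$. In the spirit of~\cite{HC70}, one expects that $\Omega(1/\eps)$ states are needed to make them behave differently at one time scale. The issue is that the same states might serve at all scales.

We rule this out by splitting the states that the chain visits at a given scale into new and old ones. A state is new only once. A return to old states closes a long loop, and we pay for such loops with a bounded potential defined from random forests.

\section{Responsiveness of finite Markov chains}\label{sec:chains}

This section does not involve games. We state our inequality in Section~\ref{sec:statement}. Sections~\ref{sec:forests} and~\ref{sec:range} prepare its proof, which is given in Section~\ref{sec:proof}.

\subsection{Killed chains and the response inequality}\label{sec:statement}

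Let $V$ be a finite set. A \emph{kernel} $P$ assigns to each $x\in V$ a distribution $P(x,\cdot)$ on $V\cup\{\top,\bot\}$. The symbol $\top$ is a target, and $\bot$ stands for any other way of leaving $V$. For $K>1$, two kernels $P$ and $Q$ are \emph{$K$-close} if there is $\rho>0$ such that
\begin{equation}\label{eq:close}
\rho\,P(x,y)\leq Q(x,y)\leq\rho K\,P(x,y)\qquad\text{for all }x,y.
\end{equation}
Summing over $y$ gives $\rho\leq1\leq\rho K$.

We select a time scale by killing the chain. For $z>0$, let $P_z$ extend $P$ by a third terminal symbol $\dagger$, with $P_z(x,\dagger)=z$. The \emph{$z$-killed $P$-chain} moves from $x$ to $y$ with probability $P_z(x,y)/(1+z)$ and ends when it reaches a terminal symbol. It is \emph{killed at $x$} if its last move is from $x$ to $\dagger$. We define $Q_z$ in the same way. Since $\rho\leq1\leq\rho K$, the inequalities~\eqref{eq:close} also hold for $P_z$ and $Q_z$.

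We write $\Pb_x$ and $\E_x$ for the law of the $z$-killed $P$-chain started at $x$. The starting state counts as visited. Fix an initial distribution $\mu$ on $V\cup\{\bot\}$. We use the following probabilities:
\begin{itemize}
\item $\nu_z(x)$, that the $z$-killed $P$-chain started from $\mu$ is killed at $x$;
\item $h_z(x)$, that the $z$-killed $P$-chain started at $x$ reaches $\top$;
\item $q_z(x)$, that the $z$-killed $Q$-chain started at $x$ reaches $\top$.
\end{itemize}
The \emph{response probability} is
\[\resp(z)=\sum_{x\in V}\nu_z(x)\,q_z(x).\]
It is the probability of surviving under $P$ for a time of order $1/z$, and then reaching $\top$ under $Q$ within a time of the same order.

\begin{theorem}\label{thm:response}
Let $P$ and $Q$ be $K$-close kernels on $V$. For every initial distribution, every $\theta\in(0,1)$ and all $0<z_0<z_1$,
\[\int_{z_0}^{z_1}\resp(z)\,\frac{dz}{z}\;\leq\;2\theta\ln\frac{z_1}{z_0}+1+\frac{2|V|\ln K}{\theta^2}.\]
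\end{theorem}

We fix $P$, $Q$, $K$, $\mu$ and $\theta$ for the rest of the section.

\subsection{Drawing successors in advance}\label{sec:forests}

A \emph{forest} on $W\subseteq V$ is a map $F\colon W\to V\cup\{\top,\bot,\dagger\}$ without cycles; a fixed point counts as a cycle. Its weight is $w_z(F)=\prod_{x\in W}P_z(x,F(x))$. Let $P_W$ be the restriction of $P$ to $W\times W$. By the directed matrix-tree theorem (see~\cite{Cha82}), the forests on $W$ have total weight
\[D_W(z)=\det\big((1+z)\mathrm{Id}-P_W\big)>0,\]
with $D_\emptyset=1$. The entry $(x,y)$ of $z((1+z)\mathrm{Id}-P_W)^{-1}$ is the probability that the chain started at $x$ stays in $W$ until it is killed at $y$. Jacobi's formula for the derivative of a determinant therefore gives
\begin{equation}\label{eq:jacobi}
z\,\frac{D_W'(z)}{D_W(z)}=\sum_{x\in W}\Pb_x(\text{the chain stays in $W$ and is killed at }x).
\end{equation}

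For a forest $F$ on $V$, let $A(F)\subseteq V$ be the set of states whose $F$-path ends in $\top$. We reward each of these states with a factor $K$, and define
\[Z(z)=\sum_Fw_z(F)\,K^{|A(F)|},\qquad\Phi(z)=\ln\frac{Z(z)}{D_V(z)}.\]
Clearly $0\leq\Phi(z)\leq|V|\ln K$.

Let $\widetilde\Pb$ be the distribution on pairs $(F,U)$, with $F$ a forest on $V$ and $U\subseteq A(F)$, that gives $(F,U)$ probability $w_z(F)(K-1)^{|U|}/Z(z)$. Under $\widetilde\Pb$, the forest $F$ has probability $w_z(F)K^{|A(F)|}/Z(z)$. Given $F$, each state of $A(F)$ belongs to $U$ independently with probability $1-1/K$.

The forest is built from $P$ alone. Our first lemma shows that the reward makes up for the difference between $P$ and $Q$.

\begin{lemma}\label{lem:tilt}
For all $x\in V$, we have $\widetilde\Pb(x\in A(F))\geq q_z(x)$.
\end{lemma}

\begin{proof}
Let $u(x)=\widetilde\Pb(x\in A(F))$ for $x\in V$, and set $u(\top)=1$ and $u(\bot)=u(\dagger)=0$. We show that, for all $y\in V$,
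\begin{equation}\label{eq:super}
\sum_xQ_z(y,x)\,(u(x)-u(y))\leq0.
\end{equation}
Then $u$ is a bounded supermartingale along the $z$-killed $Q$-chain. This chain ends almost surely, so $u\geq q_z$.

Fix $y$ and condition on the restriction of $F$ to $V\setminus\{y\}$. From each point of $V\cup\{\top,\bot,\dagger\}$, follow $F$ until $y$ or a terminal symbol is reached. This splits the points into three classes: $B$ for those that reach $\top$, $B'$ for those that reach $\bot$ or $\dagger$, and $C$ for those that reach $y$. Note that $y\in C$.

The successor $F(y)$ must lie in $B\cup B'$. If it lies in $B$, all of $C$ belongs to $A(F)$, and otherwise none of $C$ does. Hence the conditional probability that $F(y)\in B$ is
\[p=\frac{K^{|C|}P_z(y,B)}{K^{|C|}P_z(y,B)+P_z(y,B')}.\]
The conditional version of $u$ equals $1$ on $B$, $0$ on $B'$ and $p$ on $C$. So the conditional version of the left-hand side of~\eqref{eq:super} is $(1-p)Q_z(y,B)-p\,Q_z(y,B')$. This has the sign of
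\[P_z(y,B')\,Q_z(y,B)-K^{|C|}P_z(y,B)\,Q_z(y,B').\]
By~\eqref{eq:close}, the first product is at most $\rho K\,P_z(y,B')P_z(y,B)$. The second is at least this quantity, because $|C|\geq1$. Averaging over the conditioning gives~\eqref{eq:super}.\qed
\end{proof}

The second lemma shows that, as $z$ decreases, $\Phi$ grows at least at the rate of the loops that meet $U$. Here the chain is independent of $(F,U)$.

\begin{lemma}\label{lem:loops}
We have
\[-z\,\Phi'(z)\;\geq\;\widetilde\E\sum_{x\in V}\Pb_x(\text{the chain visits $U$ and is killed at }x).\]
\end{lemma}

\begin{proof}
Given $(F,U)$, let $X\subseteq V$ be the set of states on the $F$-paths that start in $U$. Group the pairs $(F,U)$ according to the triple $(U,X,F|_X)$. For a given triple, the restriction of $F$ to $V\setminus X$ is an arbitrary forest on $V\setminus X$. Therefore
\[Z(z)=\sum_{(U,X,F|_X)}(K-1)^{|U|}\,w_z(F|_X)\,D_{V\setminus X}(z).\]
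All paths in $X$ end in $\top$, so $w_z(F|_X)$ does not depend on $z$. Differentiating gives $Z'/Z=\widetilde\E[D'_{V\setminus X}/D_{V\setminus X}]$. Applying~\eqref{eq:jacobi} to $V$ and to $V\setminus X$, we obtain
\[-z\,\Phi'(z)=\widetilde\E\sum_{x\in V}\Pb_x(\text{the chain visits $X$ and is killed at }x).\]
The claim follows because $U\subseteq X$.\qed
\end{proof}

\subsection{Counting visited states}\label{sec:range}

We now show that, if $Q$ reaches the target and $P$ does not, then the $P$-chain visits about $1/\ln K$ distinct states from which $Q$ is likely to succeed. Let
\[Y=\{x\in V\mid q_z(x)\geq\theta\},\qquad\psi(t)=1-K^{-t},\]
and let $R$ be the set of states of $Y$ visited by the $z$-killed $P$-chain. On $[0,\infty)$, the function $\psi$ is concave and subadditive, with $\psi(0)=0$ and $\psi(t)\leq\min(1,t\ln K)$.

\begin{lemma}\label{lem:range}
For all $x\in V$, we have $\E_x[\psi(|R|)]\geq q_z(x)-h_z(x)-\theta$.
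\end{lemma}

\begin{proof}
Let $W$ be a random subset of $Y$, independent of the chain, that contains each state independently with probability $1-1/K$. The chain visits $W$ with probability $\E_x[\psi(|R|)]$.

Say that a trajectory \emph{fails} if its first position outside $Y$ is not $\top$. Let $g(x)$ be the probability that the $z$-killed $P$-chain from $x$ fails and does not visit $W$ before leaving $Y$. Thus $g(\top)=0$, and $g=1$ at the other points outside $Y$. We claim that, for all $y\in Y$,
\begin{equation}\label{eq:sub}
\sum_xQ_z(y,x)\,(g(x)-g(y))\geq0.
\end{equation}

Fix $y$ and condition on $W'=W\setminus\{y\}$. For a point $x$, let $a(x)$ be the probability that the chain from $x$ fails without visiting $W'\cup\{y\}$ before leaving $Y$. Let $e(x)$ be the probability that it reaches $y$ before visiting $W'$ and before leaving $Y$. Let $g_0$ be the conditional value of $g(y)$ when $y\notin W$. The first step from $y$ gives
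\[g_0\sum_xP_z(y,x)(1-e(x))=\sum_xP_z(y,x)\,a(x).\]
Since $y\notin W$ with probability $1/K$, the conditional value of $g(x)$ given $W'$ is $a(x)+e(x)g_0/K$. At $y$ it equals $g_0/K$. By~\eqref{eq:close},
\[\sum_xQ_z(y,x)\Big(a(x)-(1-e(x))\frac{g_0}{K}\Big)\geq\rho\sum_xP_z(y,x)a(x)-\rho\,g_0\sum_xP_z(y,x)(1-e(x))=0.\]
Averaging over $W'$ proves~\eqref{eq:sub}.

Hence $g$ is a bounded submartingale along the $z$-killed $Q$-chain until that chain leaves $Y$. So $g(x)$ is at most the probability that the $Q$-chain from $x$ fails. After failing, the $Q$-chain reaches $\top$ with probability less than $\theta$. It follows that $q_z(x)\leq1-g(x)+\theta$. Finally, $1-g(x)$ is at most the probability that the $P$-chain visits $W$ or reaches $\top$. This is at most $\E_x[\psi(|R|)]+h_z(x)$.\qed
\end{proof}

\subsection{Proving Theorem~\ref{thm:response}}\label{sec:proof}

Fix $z>0$ and consider an experiment in two legs. The first leg is the $z$-killed $P$-chain started from $\mu$. If it is killed at $x$, the second leg is a fresh $z$-killed $P$-chain started at $x$. For $x\in V$, define
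\[O_x=\{y\in V\mid\Pb_y(\text{the chain is killed at }x)\geq\theta\,\nu_z(x)\}.\]
This set plays the role of the old states. Lemma~\ref{lem:range} and the subadditivity of $\psi$ give
\begin{equation}\label{eq:split}
\resp(z)\leq\theta+\sum_x\nu_z(x)h_z(x)+\sum_x\nu_z(x)\,\E_x[\psi(|R\setminus O_x|)]+\sum_x\nu_z(x)\,\E_x[\psi(|R\cap O_x|)].
\end{equation}
We bound each of the three sums by the derivative of a bounded function.

\topic{Reaching the target.} The experiment can be realised by independent trials. Each trial ends the current leg with probability $z/(1+z)$, and is a move of $P$ otherwise. Suppose that the sequence of moves first reaches a point $y$ after $\tau$ moves. This happens during the first leg with probability $(1+z)^{-\tau}$. It happens during the second leg with probability
\begin{equation}\label{eq:legs}
\tau z(1+z)^{-\tau-1}=-z\,\frac{d}{dz}(1+z)^{-\tau}.
\end{equation}
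Let $H(z)\in[0,1]$ be the probability that the first leg reaches $\top$. Taking $y=\top$ and averaging~\eqref{eq:legs} over $\tau$, we get
\begin{equation}\label{eq:first}
\sum_x\nu_z(x)h_z(x)=-z\,H'(z).
\end{equation}

\topic{New states.} Let $N(z)\in[0,|V|]$ be the expected number of distinct states visited by the first leg. Summing~\eqref{eq:legs} over $y\in V$ shows that $-zN'(z)$ is the expected number of states visited by the second leg and not by the first.

By the strong Markov property and the definition of $O_x$, the first leg visits $V\setminus O_x$ and is killed at $x$ with probability at most $\theta\nu_z(x)$. These events have total probability at most $\theta$. Outside them, if the first leg is killed at $x$, it has visited no state of $R\setminus O_x$, where $R$ refers to the second leg. Since $\psi(t)\leq\min(1,t\ln K)$, we obtain
\begin{equation}\label{eq:second}
\sum_x\nu_z(x)\,\E_x[\psi(|R\setminus O_x|)]\leq\theta-zN'(z)\ln K.
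\end{equation}

\topic{Old states.} Let $U\subseteq V$. The strong Markov property at the first visit to $U\cap O_x$ gives
\[\Pb_x(\text{the chain visits $U$ and is killed at }x)\geq\theta\,\nu_z(x)\,\Pb_x(R\cap O_x\cap U\neq\emptyset).\]
Now draw $U$ from $\widetilde\Pb$. For a fixed non-empty set $B\subseteq Y$, concavity of $\psi$ and Lemma~\ref{lem:tilt} give
\[\widetilde\Pb(B\cap U\neq\emptyset)=\widetilde\E\big[\psi(|B\cap A(F)|)\big]\geq\frac{\widetilde\E|B\cap A(F)|}{|B|}\,\psi(|B|)\geq\theta\,\psi(|B|).\]
We apply this with $B=R\cap O_x$, which is independent of $(F,U)$. Lemma~\ref{lem:loops} then yields
\begin{equation}\label{eq:third}
\sum_x\nu_z(x)\,\E_x[\psi(|R\cap O_x|)]\leq-\theta^{-2}z\,\Phi'(z).
\end{equation}

\topic{Summing over time scales.} Let $\Psi=H+N\ln K+\theta^{-2}\Phi$. Substituting~\eqref{eq:first},~\eqref{eq:second} and~\eqref{eq:third} in~\eqref{eq:split} gives
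\[\resp(z)\leq2\theta-z\,\Psi'(z).\]
Since $0\leq\Psi\leq1+2\theta^{-2}|V|\ln K$, the theorem follows by integrating against $dz/z$.\qed

\section{Lower bounds in the Big Match}\label{sec:lower}

Section~\ref{sec:window} uses Theorem~\ref{thm:response} to find a long window during which a small machine fails to react. One such window gives the sharp bound of Section~\ref{sec:uniform}. An infinite sequence of them gives the worthlessness result of Section~\ref{sec:worthless}.

Throughout, we use the following observation. Against an oblivious opponent, the action of $\pTwo$ in a round is independent of the past and of the action of $\pOne$ in that round. Suppose that $\high$ has probability $p$ in some round. Conditionally on continuing up to and including that round, its expected payoff is $p$. Conditionally on stopping in that round, the expected payoff of that round and of every later one is $1-p$.

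\subsection{Small machines have unresponsive windows}\label{sec:window}

For $b\in(0,1/2)$, let $K_b=\big(\frac{1+2b}{1-2b}\big)^2$. Fix an oblivious behaviour of $\pTwo$ for the first $T\geq0$ rounds. A \emph{$(b,t,L)$-switch} extends it as follows. For $t$ rounds, $\pTwo$ plays $\high$ with probability $1/2+b$. During the next $Lt$ rounds, which form the \emph{window}, $\pTwo$ plays $\high$ with probability $1/2-b$.

\begin{lemma}\label{lem:window}
For all $a\in(0,1)$ and all integers $L\geq1$, there is $c(a,L)>0$ with the following property. Fix a machine, a bias $b\in(0,1/2)$, an integer $t_0\geq1$ and an oblivious behaviour for the first $T$ rounds. For every sufficiently large $n$ and every set $V$ of memory states with
\[|V|\ln K_b\leq c(a,L)\ln n,\]
there is $t\geq t_0$ with $T+(L+1)t\leq n$ for which the following holds. Under the $(b,t,L)$-switch, the probability that $\pOne$ stops during the window, with its memory in $V$ from round $T+1$ until it stops, is less than $a$.
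\end{lemma}

\begin{proof}
We define a kernel $P$ on $V$, in which one move is one round. Let $P(m,\top)=\nxt(m)(\stp)$ and, for $m'\in V$,
\[P(m,m')=\nxt(m)(\cont)\cdot\Big(\big(\tfrac12+b\big)\upd(m,\high)(m')+\big(\tfrac12-b\big)\upd(m,\low)(m')\Big).\]
The remaining probability, which corresponds to updates that leave $V$, goes to $\bot$. Define $Q$ in the same way with $-b$ in place of $b$. These kernels are $K_b$-close, with $\rho=(1-2b)/(1+2b)$. For $m\in V$, let $\mu(m)$ be the probability that $\pOne$ does not stop in the first $T$ rounds and that $m_{T+1}=m$. The remaining mass of $\mu$ goes to $\bot$.

Let $e_t$ be the probability in the statement. It is the probability that the chain started from $\mu$ makes $t$ moves of $P$ inside $V$, and then reaches $\top$ within $Lt$ moves of $Q$. Accounting for the killing, we have
\[\resp(z)\geq\sum_{t\geq1}z\,(1+z)^{-(L+1)t-1}\,e_t.\]

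Let $n'=(n-T)/(L+1)$, and suppose that $e_t\geq a$ for all integers $t\in[t_0,n']$. Take $z\in[2/n',1/t_0]$. The interval $[1/z,2/z]$ contains at least $1/(2z)$ integers $t$, and each satisfies $(1+z)^{-(L+1)t-1}\geq\exp(-2L-3)$. Hence $\resp(z)\geq4\theta$, where $\theta=a\exp(-2L-3)/8$.

Set $c(a,L)=\theta^3/2$. Theorem~\ref{thm:response} gives
\[2\theta\ln\frac{n'}{2t_0}\leq1+\frac{2|V|\ln K_b}{\theta^2}\leq1+\theta\ln n.\]
This is false for all sufficiently large $n$.\qed
\end{proof}

\subsection{Uniformly $\eps$-optimal machines need $\Omega(\eps^{-1}\log n)$ states}\label{sec:uniform}

We choose a bias of order $\eps$, so that $\ln K_b=O(\eps)$. A single unresponsive window then costs $\pOne$ more than $\eps$.

\begin{theorem}\label{thm:uniform}
For every $\eta\in[0,1/2)$ there is $c>0$ such that the following holds for all $0<\eps\leq(1-2\eta)/16$. If a machine is uniformly $\eps$-optimal in the Big Match and has memory bound $f$ with error $\eta$, then
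\[f(n)\geq c\,\eps^{-1}\ln n\qquad\text{for all sufficiently large }n.\]
\end{theorem}

\begin{proof}
Let $a=(1-2\eta)/8$, and choose $L$ with $2/(L+1)\leq(1-2\eta)/4$. Let $b=4\eps/(1-2\eta)$. Then $b\leq1/4$, so $\ln K_b\leq16b$. Set $c=c(a,L)(1-2\eta)/64$.

Suppose that $f(n)<c\,\eps^{-1}\ln n$ for arbitrarily large $n$. For such $n$, we have $|M_n|\ln K_b\leq c(a,L)\ln n$. Apply Lemma~\ref{lem:window} with $T=0$ and $V=M_n$, taking for $t_0$ the threshold $n_0$ in the definition of uniform $\eps$-optimality. We obtain a switch under which $\pOne$ stops during the window with probability at most $a+\eta$.

Each of the first $t$ rounds has expected payoff at most $1/2+b$. Consider a round of the window. Its conditional expected payoff is $1/2-b$ if $\pOne$ stopped before the window, and also if $\pOne$ is still continuing. It is $1/2+b$ if $\pOne$ has stopped during the window. Therefore
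\[\E[\bar r_{(L+1)t}]\leq\frac12-b+2b(a+\eta)+\frac{2b}{L+1}\leq\frac12-\frac{b(1-2\eta)}{2}=\frac12-2\eps.\]
Since $(L+1)t\geq n_0$, this contradicts uniform $\eps$-optimality.\qed
\end{proof}

\subsection{Sublogarithmic memory is worthless}\label{sec:worthless}

When $f(n)/\ln n$ gets arbitrarily small, we can take the bias close to $1/2$ and the parameter $a$ close to $0$. This lets $\pTwo$ use infinitely many windows at a summable risk.

\begin{theorem}\label{thm:worthless}
Consider a machine in the Big Match that has memory bound $f$ with error $\eta$, where $\liminf_nf(n)/\ln n=0$. For every $\eps>0$, there is an oblivious strategy of $\pTwo$ against which
\[\E\big[\liminf_n\bar r_n\big]\leq\liminf_n\E[\bar r_n]\leq\eta+\eps.\]
\end{theorem}

\begin{proof}
The first inequality is Fatou's lemma. For the second, we may assume $\eps<1$. Choose $b\in(0,1/2)$ with $1/2-b\leq\eps/3$ and $L$ with $2/(L+1)\leq\eps/3$. Let $a_k=2^{-k}\eps/3$ for $k\geq1$.

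We define the strategy in stages, starting from $T_0=0$. Suppose that it is defined for the first $T_{k-1}$ rounds. By the assumption on $f$, there are arbitrarily large $n$ with $|M_n|\ln K_b\leq c(a_k,L)\ln n$. Apply Lemma~\ref{lem:window} to such an $n$, with $V=M_n$, $T=T_{k-1}$ and $t_0=\max(T_{k-1},1)$. Append the resulting $(b,t_k,L)$-switch, and set $T_k=T_{k-1}+(L+1)t_k\leq n$.

The probability that the memory bound holds and $\pOne$ stops in the $k$th window is less than $a_k$. So $\pOne$ stops in some window with probability at most $\eta+\eps/3$.

Consider a round of the $k$th window. If $\pOne$ is still continuing, or has stopped outside all windows, the conditional expected payoff of this round is $1/2-b\leq\eps/3$. Its expected payoff is therefore at most $\eta+2\eps/3$. At most $2t_k$ rounds precede this window, which is a fraction at most $2/(L+1)\leq\eps/3$ of the first $T_k$ rounds. Hence $\E[\bar r_{T_k}]\leq\eta+\eps$ for every $k$.\qed
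\end{proof}

\section{Extension: the liminf criterion in all stochastic games}\label{sec:upper}

We now match Theorem~\ref{thm:worthless}. The strategy of Mertens and Neyman~\cite{MN81} plays optimally for a discount rate that is determined by a counter of past gains. In~\cite{HIN25}, this counter is restricted to a geometric sequence and is moved at random, with the correct expected increment.

This is enough to control expected averages. For the liminf criterion, the rounding errors must also be negligible almost surely, which is problematic when the counter is comparable to the elapsed time. We therefore impose a cap on the counter, and raise the cap at random and increasingly rare times.

We use two classical facts on the $\lambda$-discounted values $v_\lambda$. First, $\pOne$ has a memoryless strategy $\sigma_\lambda$ such that, in every state $s$ and against every action, the payoff $r$ and the next state $s'$ satisfy~\cite{Sha53}
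\begin{equation}\label{eq:shapley}
\E[\lambda r+(1-\lambda)v_\lambda(s')]\geq v_\lambda(s).
\end{equation}
Second, $v_\lambda$ has a Puiseux expansion at $0$~\cite{BK76}, and its limit is the value $v$~\cite{MN81}. So there is $\alpha\in(0,1]$ such that, as $\lambda\to0$,
\begin{equation}\label{eq:puiseux}
\|v_\lambda-v\|_\infty=O(\lambda^\alpha)\qquad\text{and}\qquad\|\partial_\lambda v_\lambda\|_\infty=O(\lambda^{\alpha-1}).
\end{equation}

\begin{theorem}\label{thm:upper}
For every stochastic game there is a constant $C$ with the following property. For all $\eps,\eta\in(0,1)$, some machine with memory bound $1+C\eps^{-1}\ln n$ and error $\eta$ is both uniformly and liminf $\eps$-optimal from every state. This holds even if $\pTwo$ observes the memory.
\end{theorem}

\begin{proof}
It suffices to assume $\eps\leq1/5$ and to construct a $9\eps$-optimal machine.

\topic{The machine.} Let $\gamma=1+\eps/3$, $\lambda(x)=x^{-1-\alpha}$ and $\varphi(x)=x^{-\alpha}/\alpha$. Let $x_0\geq2$ be a large constant. The \emph{counter values} are $x_0\gamma^i$ for $i\geq0$. The \emph{caps} are $c_k=x_0^{(1+\alpha/4)^k}$ for $k\geq0$. A memory state is a pair $(k,x)$ made of a \emph{phase} $k$ and a counter value $x\leq c_k$. The initial memory state is $(0,x_0)$.

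In round $t$, with memory $(k_t,x_t)$, the machine plays $\sigma_{\lambda_t}$, where $\lambda_t=\lambda(x_t)$. It then computes
\[d_t=r_t-v_{\lambda_t}(s_{t+1})+5\eps\in[-1,2].\]
If $d_t>0$, it multiplies the counter by $\gamma$ with probability $d_t/((\gamma-1)x_t)$. If $d_t<0$, it divides the counter by $\gamma$ with probability $|d_t|/((1-\gamma^{-1})x_t)$. A move that would leave $[x_0,c_{k_t}]$ is cancelled. Independently, the phase increases by one with probability $c_{k_t}^{-1-\alpha/2}$.

We take $x_0$ so large that these probabilities are at most $1$, and that
\begin{equation}\label{eq:sums}
4\sum_{k\geq0}c_k^{-\alpha/2}\leq\eps,\qquad\sum_{k\geq0}c_k^{-3\alpha/32}\leq\eta.
\end{equation}
We also require, for every counter value $x$ and every adjacent counter value $x'$,
\begin{equation}\label{eq:large}
\|v_{\lambda(x)}-v\|_\infty\leq\eps/2,\qquad\varphi(x)\leq\eps/2,\qquad\|v_{\lambda(x')}-v_{\lambda(x)}\|_\infty\leq\eps\lambda(x)|x'-x|.
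\end{equation}
The last condition can be met because, by~\eqref{eq:puiseux}, the derivative of $x\mapsto v_{\lambda(x)}$ is $O(x^{-\alpha^2}\lambda(x))$. Finally, since $\varphi'=-\lambda$ and $\gamma^2\leq1+\eps$,
\begin{equation}\label{eq:phi}
\varphi(x)-\varphi(x')\geq\lambda(x)(x'-x)-\eps\lambda(x)|x'-x|.
\end{equation}

\topic{Memory.} Call phase $k\geq1$ \emph{early} if phase $k-1$ lasts at most $c_k^{1+\alpha/8}$ rounds. This has probability at most
\[c_k^{1+\alpha/8}\,c_{k-1}^{-1-\alpha/2}\leq c_{k-1}^{-3\alpha/32}.\]
By~\eqref{eq:sums}, with probability at least $1-\eta$ no phase is early. The memory in round $n$ then lies in $M_n=\{(k,x)\mid k=0\text{ or }c_k\leq n\}$. Phase $0$ has one memory state, and phase $k\geq1$ has at most $\log_\gamma c_k$. Summing a geometric series gives
\[|M_n|\leq1+(1+4/\alpha)\log_\gamma n\leq1+4(1+4/\alpha)\,\eps^{-1}\ln n.\]
Moreover, by the Borel--Cantelli lemma, almost surely only finitely many phases are early. Hence, almost surely,
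\begin{equation}\label{eq:slow}
x_t\leq t^{1/(1+\alpha/8)}\qquad\text{for all large }t.
\end{equation}

\topic{Preserving the value.} Fix a strategy of $\pTwo$. Let $\mathcal F_t$ be generated by the history and the memory states up to the start of round $t$. Write $\Delta_t=x_{t+1}-x_t$, and let $\bar\Delta_t$ be its conditional expectation given $\mathcal F_t$, $i_t$, $j_t$ and $s_{t+1}$. By construction, $\bar\Delta_t=d_t$ unless the move would be cancelled, in which case $\bar\Delta_t=0$. Also $\E[|\Delta_t|\mid\mathcal F_t]\leq2$.

Let $Y_t=v_{\lambda_t}(s_t)-\varphi(x_t)\in[-1,1]$. By~\eqref{eq:large} and~\eqref{eq:phi},
\[Y_{t+1}-Y_t\geq v_{\lambda_t}(s_{t+1})-v_{\lambda_t}(s_t)+\lambda_t\Delta_t-2\eps\lambda_t|\Delta_t|.\]
By~\eqref{eq:shapley}, the difference $v_{\lambda_t}(s_{t+1})-v_{\lambda_t}(s_t)$ has conditional expectation at least $\lambda_t(5\eps-\E[d_t\mid\mathcal F_t])$. Let $\ell_t=2\lambda_t$ if $\gamma x_t>c_{k_t}$, and $\ell_t=0$ otherwise. Then $\lambda_t\bar\Delta_t\geq\lambda_td_t-\ell_t$, and so
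\begin{equation}\label{eq:drift}
\E[Y_{t+1}-Y_t\mid\mathcal F_t]\geq\eps\lambda_t-\ell_t.
\end{equation}

During phase $k$ we have $\ell_t\leq4c_k^{-1-\alpha}$, and this phase lasts $c_k^{1+\alpha/2}$ rounds on average. Thus $\E\sum_t\ell_t\leq\eps$ by~\eqref{eq:sums}. It follows that $Y_t+\sum_{u<t}\ell_u$ is a submartingale bounded in $L^1$, and that $Y_t$ converges almost surely to some $Y_\infty$. Using~\eqref{eq:large},
\[\E[Y_t]\geq Y_1-\eps\geq v(s_1)-2\eps\qquad\text{for all }t\leq\infty.\]
Summing~\eqref{eq:drift} also gives $\eps\,\E\sum_t\lambda_t\leq3$. Hence the number $N_0$ of rounds with $x_t=x_0$ satisfies $\E[N_0]\leq3/(\eps\lambda(x_0))$.

\topic{Payoffs.} We have $d_t\geq\bar\Delta_t$ if $x_t>x_0$, and $d_t\geq\bar\Delta_t-1$ in any case. By~\eqref{eq:large}, $r_t\geq d_t+Y_{t+1}-6\eps$. Let $\xi_t=\Delta_t-\bar\Delta_t$. Since $\sum_{t\leq n}\Delta_t=x_{n+1}-x_0\geq0$, we obtain
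\begin{equation}\label{eq:payoff}
\bar r_n\geq\frac1n\sum_{t\leq n}Y_{t+1}-6\eps-\frac1n\sum_{t\leq n}\xi_t-\frac{N_0}{n}.
\end{equation}
The $\xi_t$ are martingale differences. Taking expectations gives $\E[\bar r_n]\geq v(s_1)-8\eps-3/(n\eps\lambda(x_0))$, which proves uniform $9\eps$-optimality.

For the liminf criterion, note that $\E[\xi_t^2\mid\mathcal F_t]\leq2(\gamma-1)x_t\leq x_t$. By~\eqref{eq:slow}, the series $\sum_tt^{-2}\E[\xi_t^2\mid\mathcal F_t]$ converges almost surely. On that event, the strong law for martingales~\cite[Theorem~2.18]{HH80} gives $\frac1n\sum_{t\leq n}\xi_t\to0$ almost surely. Then~\eqref{eq:payoff} yields $\liminf_n\bar r_n\geq Y_\infty-6\eps$, whose expectation is at least $v(s_1)-8\eps$.\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Without a clock, near-optimal play in stochastic games requires $\Theta(\log n)$ memory states in the worst case, for both the uniform and the liminf criteria. For the uniform criterion, the dependence on the precision is also settled, at $\Theta(\eps^{-1}\log n)$. The worst case already occurs in the Big Match, against an opponent who ignores the play.

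Two questions remain. For the liminf criterion, our lower bound does not grow as $\eps$ decreases, and we do not know whether the factor $\eps^{-1}$ is necessary. It would also be interesting to characterise the games that need logarithmic memory, and to know whether other growth rates occur. Theorem~\ref{thm:response} may help here, since it applies to any machine that must remain ready to react to a small change in its input.

\end{document}
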